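# Neutrinoless double beta decay, primordial helium and mass scales for any number of light neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** With three Majorana neutrinos, a limit $|\langle m\rangle|\le10$ meV from neutrinoless double beta decay would exclude the inverted mass ordering. Light sterile states can cancel the amplitude and invalidate this test. We show that, for a standard thermal history, the test survives the addition of any number of states below 100 eV. The result rests on a lower bound for sterile-neutrino production, which we prove from the kinetic equation for an arbitrary mass matrix, without small-mixing or adiabatic approximations. Combined with the primordial abundances, it gives $|\langle m\rangle|>13.8$ meV for the inverted ordering if the new mass splittings exceed $0.1\ \mathrm{eV}^2$. If lighter states are also allowed, and the new states carry at most 2% of $\nu_e$, the bound is 12.4 meV. We extend the bounds on the absolute masses in the same way.

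## 1 Introduction

Oscillation experiments have fixed the neutrino mass splittings and the electron row of the mixing matrix to a few per cent. The absolute mass scale is still unknown, and so is the number of light neutrino states. Table 1 lists three measurements that bear on these questions.

| Method | Bound | Comment |
|---|---|---|
| Tritium | $m_\beta<0.45$ eV [1] | Kinematic |
| $0\nu\beta\beta$ | $\lvert\langle m\rangle\rvert<28$–$122$ meV [2] | Majorana; the range reflects nuclear matrix elements |
| Nucleosynthesis | $\Delta N_{\rm eff}\le0.151$ [3] | Helium and deuterium only, 95% C.L. |

*Table 1: Present bounds. The last uses no microwave-background or large-scale-structure data.*

Osland and Vigdel [4] combined $0\nu\beta\beta$ with oscillation data for three neutrinos. They found that a limit $|\langle m\rangle|\le10$ meV would strongly disfavour the inverted ordering, and that nearly degenerate masses obey $m_1\le|\langle m\rangle|/(2|U_{e1}|^2-1)$. Such analyses have since become precise [5, 6]. After the first JUNO data, the lower edge of the inverted band lies between 16.4 and 21.5 meV at $3\sigma$ [5].

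These conclusions depend on there being only three states. One light sterile neutrino can cancel the amplitude completely [7], and recent studies map the cancellation regions for one or two such states [8, 9]. In particular, Ref. [9] finds that laboratory data allow the inverted ordering with $|\langle m\rangle|\le10$ meV.

It is known that cosmology restricts this possibility. For one active and one sterile state, the production in the early Universe is governed by $|U_{e4}|^2m_4$ [10], which is also the sterile term in $\langle m\rangle$. The $3+1$ model has been studied numerically [11], and a single keV state in Ref. [12]. The closest work to ours is that of Hernández, Kekic and López-Pavón [13]. In the seesaw model with three singlets, they bounded a thermalisation rate for each state in terms of $\sum_\alpha|U_{\alpha j}|^2m_j$. They concluded that a state between 1 eV and 100 MeV contributes little to $0\nu\beta\beta$. Their analysis is at leading order in the mixing, sets aside highly degenerate sterile states, and leaves the sub-eV range open.

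Our aim is a bound on the summed contribution of all light sterile states that does not depend on their number or on a model for the mass matrix. It must therefore allow for degeneracies, level crossings and sizeable mixing. The main step is the inequality (7), which to our knowledge is new. Its consequences for $0\nu\beta\beta$ are Eqs. (19), (20) and (22).

## 2 Oscillation parameters and $0\nu\beta\beta$

We consider $3+n$ Majorana states, with $\nu_\alpha=\sum_jU_{\alpha j}\nu_j$ for $\alpha=e,\mu,\tau$. The matrix $U$ is $3\times(3+n)$ and satisfies $UU^\dagger=1$. The states seen in oscillations are $\nu_1,\nu_2,\nu_3$, with

$$\text{normal ordering: } m_1<m_2<m_3,\qquad \text{inverted ordering: } m_3<m_1<m_2 .$$

These are Spectra 1 and 2 of Ref. [4]. We call the largest of the three masses $m_{\max}$. The other states, $j\ge4$, have arbitrary masses up to a limit $M\le100$ eV. They may be degenerate, or lighter than $\nu_{1,2,3}$.

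The share of $\nu_e$ in the new states is $\varepsilon=\sum_{j\ge4}|U_{ej}|^2$. For $i\le3$ we write $|U_{ei}|^2=(1-\varepsilon)u_i$, where $u_1=c_{12}^2c_{13}^2$, $u_2=s_{12}^2c_{13}^2$ and $u_3=s_{13}^2$. All masses are far below nuclear momenta, so the decay amplitude is proportional to

$$\langle m\rangle=\sum_jU_{ej}^2m_j=(1-\varepsilon)\langle m\rangle_3+\sum_{j\ge4}U_{ej}^2m_j . \tag{1}$$

Here $\langle m\rangle_3=\sum_{i\le3} u_im_ie^{i\alpha_i}$ is the three-neutrino expression. Oscillation data limit $\varepsilon$ to a few per cent [14]. This does not control the last term in Eq. (1), which could be as large as $\varepsilon M$.

We take the $3\sigma$ ranges collected in Table I of Ref. [9], and assume that they apply to the $u_i$ and to the splittings among $\nu_{1,2,3}$. They give

$$s_{12}^2\le0.3303,\quad s_{13}^2\le0.0241,\quad \Delta m_{21}^2\le77.8\ \mathrm{meV}^2,\quad 2364\ \mathrm{meV}^2\le|\Delta m^2_{31}|\le2597\ \mathrm{meV}^2 . \tag{2}$$

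Write $U=(N,R)$, where $N$ consists of the first three columns. We assume $RR^\dagger\le\frac12$, meaning that no combination of active flavours lies mostly in the new states. This is our only condition on their mixing with $\nu_\mu$ and $\nu_\tau$.

The early Universe will turn out to constrain the matrix $C=U^\dagger U$. To relate $C$ to the electron row, let $R_j$ be the column of $U$ belonging to $j\ge4$, and let $e=(1,0,0)^T$. Then $C_{ij}=(N^\dagger R_j)_i$ for $i\le3$, and $U_{ej}=(N^{-1}e)^\dagger N^\dagger R_j$. Moreover,

$$|N^{-1}e|^2=e^\dagger(1-RR^\dagger)^{-1}e\le e^\dagger(1+2RR^\dagger)e=1+2\varepsilon .$$

The Cauchy–Schwarz inequality therefore gives

$$|U_{ej}|^2\le(1+2\varepsilon)\sum_{i\le3}|C_{ij}|^2,\qquad j\ge4 . \tag{3}$$

## 3 Sterile states in the early Universe

For a comoving mode with momentum $p(t)$, the matrix of occupation numbers obeys the usual kinetic equation with a relaxation term [15, 10],

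$$\dot\rho=-i[H_0+V,\rho]+\tfrac12\{\Gamma,f-\rho\},\qquad H_0=\mathrm{diag}\,(m_j^2/2p). \tag{4}$$

Here $f$ is the Fermi–Dirac occupation, $V$ is the matter potential and $\Gamma$ is the matrix of collision rates.

Let $P$ project on the three active flavours, and let $Q=1-P$. In the mass basis, $P_{jk}=C_{jk}$. The total sterile occupation is $n_s=\mathrm{Tr}\,Q\rho$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

We impose three conditions on a time interval $[t_0,t_1]$. They are checked for the standard plasma in Sect. 5.

* **(a)** The matrices $V$ and $\Gamma$ act only on active flavours, and $V\le0$. For a function $\gamma(t)>0$ and a constant $\kappa\ge2$, we have $\Gamma\ge\gamma P$ and $\|V\|+\|\Gamma\|\le\kappa\gamma$.
* **(b)** The mass scale
$$\mu(t)=(3\kappa^2)^{1/4}(2p\gamma)^{1/2} \tag{5}$$
decreases, with $|\dot\mu|\le m_0\gamma$ for a constant $m_0$. It covers the interval $[\mu_--m_0,\ \mu_++m_0]$, where $\mu_+>\mu_-\ge11m_0$.
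* **(c)** We have $f\ge f_0$ throughout, and $\rho(t_0)\ge f_0\Pi_0$ for some projector $\Pi_0$ of rank three. In words, at least three states are filled initially. The customary choice $\rho(t_0)=f_0P$ is a special case.

Define

$$S=\sum_{j<k}|C_{jk}|^2\,s(m_j^2-m_k^2),\qquad s(\Delta)=\frac{2\sqrt2}{\pi}\int_{\mu_-}^{\mu_+}\frac{\Delta^2\,d\mu}{\Delta^2+\mu^4}. \tag{6}$$

The weight $s(\Delta)$ is close to $\sqrt{|\Delta|}$ when $\mu_-\ll\sqrt{|\Delta|}\ll\mu_+$. We shall prove that, for every $n$ and every mass matrix,

$$\boxed{\;n_s(t_1)\ge f_0\left(1-e^{-S/m_*}\right),\qquad m_*=\frac{8\sqrt2}{3\pi}\,m_0 .\;} \tag{7}$$

The idea is to follow the subspace of empty states. It is filled at a rate set by its overlap with the active flavours, and vacuum oscillations prevent this overlap from staying small. The tools, Liouville's determinant formula and a test-function estimate, are standard.

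### 3.1 Counting the empty states

Let $H=H_0+V$, and let $K(t,t')$ be the propagator of $\dot K=-(iH+\Gamma/2)K$. The solution of Eq. (4) is

$$\rho(t)=K(t,t_0)\rho(t_0)K(t,t_0)^\dagger+\int_{t_0}^tf(t')\,K(t,t')\Gamma(t')K(t,t')^\dagger\,dt' .$$

The matrix $K\Gamma K^\dagger$ in the integrand is positive and equals $\partial_{t'}(KK^\dagger)$. Choose a $(3+n)\times n$ isometry $Z_0$ with $Z_0Z_0^\dagger=1-\Pi_0$, and set $Z(t)=K(t,t_0)Z_0$. Condition (c) then gives

$$\rho\ge f_0(1-ZZ^\dagger).$$

Since $K$ is an invertible contraction, the $n$ eigenvalues $z_l$ of $Z^\dagger Z$ lie in $(0,1]$. Hence

$$n_s/f_0\ \ge\ n-\mathrm{Tr}\,Z^\dagger Z=\sum_l(1-z_l)\ \ge\ 1-\prod_lz_l . \tag{8}$$

Let $E=Z(Z^\dagger Z)^{-1}Z^\dagger$ be the projector on the range of $Z$. From $\frac{d}{dt}Z^\dagger Z=-Z^\dagger\Gamma Z$ we obtain $\frac{d}{dt}\ln\det Z^\dagger Z=-\mathrm{Tr}\,\Gamma E$.

Put $D=E-Q$. Both $E$ and $Q$ have rank $n$, so $\|D\|_2^2=2n-2\,\mathrm{Tr}\,QE=2\,\mathrm{Tr}\,PE$. Using $\Gamma\ge\gamma P$, we arrive at

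$$n_s(t_1)\ge f_0(1-e^{-L}),\qquad L=\frac12\int_{t_0}^{t_1}\gamma\,\|D\|_2^2\,dt . \tag{9}$$

It remains to show that $L\ge S/m_*$.

### 3.2 Motion of the empty subspace

Differentiating the definition of $E$ gives

$$\dot E=-(1-E)\left(iH+\tfrac12\Gamma\right)E+\text{h.c.}=-i[H,E]-\tfrac12[E,[E,\Gamma]] .$$

Since $Q$ commutes with $V$ and $\Gamma$, this is equivalent to

$$\dot D+i[H_0,D]-G=i[H_0,P],\qquad G=-i[V,D]-\tfrac12[E,[D,\Gamma]] . \tag{10}$$

For any semidefinite $X$ one has $\|[X,Y]\|_2\le\|X\|\,\|Y\|_2$, as is seen in an eigenbasis of $X$. We apply this to $V$, $\Gamma$ and $E$. With $\|\Gamma\|\ge\gamma$, the result is

$$\|G\|_2\le\left(\|V\|+\tfrac12\|\Gamma\|\right)\|D\|_2\le\left(\kappa-\tfrac12\right)\gamma\,\|D\|_2 . \tag{11}$$

Let $\omega_{jk}=(m_j^2-m_k^2)/2p$. Introduce the test matrix

$$B_{jk}=i\,\mathrm{sgn}(\omega_{jk})\,C_{jk}\,\beta_{jk}(t),$$

where the real functions $\beta_{jk}=\beta_{kj}$ vanish at $t_0$ and $t_1$. Multiply Eq. (10) by $B^\dagger$, take the real part of the trace, and integrate by parts. With Eq. (11),

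$$\int\sum_{j,k}|C_{jk}|^2|\omega_{jk}|\,\beta_{jk}\,dt\ \le\int W\|D\|_2\,dt\ \le\ L+\int\frac{W^2}{2\gamma}\,dt, \tag{12}$$

where

$$W=\|\dot B+i[H_0,B]\|_2+\left(\kappa-\tfrac12\right)\gamma\|B\|_2 .$$

Because the $\beta_{jk}$ are real,

$$\|\dot B+i[H_0,B]\|_2^2=\sum_{j,k}|C_{jk}|^2\left(\dot\beta_{jk}^2+\omega_{jk}^2\beta_{jk}^2\right).$$

We estimate $W^2$ with $(x+y)^2\le\frac43x^2+4y^2$, and note that $4(\kappa-\frac12)^2\le4\kappa^2-3$. Equation (12) then becomes

$$L\ge\sum_{j<k}|C_{jk}|^2J_{jk},\qquad J=\int\left[2\Omega\beta-(A-3)\beta^2-\frac43\frac{\dot\beta^2}{\gamma^2}\right]\gamma\,dt . \tag{13}$$

Here $\Omega=|\omega|/\gamma$ and $A=4\kappa^2+\frac43\Omega^2$, with pair indices suppressed. Each pair of mass eigenstates can now be treated separately.

### 3.3 Choice of the test functions

Fix a pair with splitting $\Delta$. If $\Delta=0$, take $\beta=0$. Otherwise use the variable $x=\mu/m_0$, for which $|\dot x|\le\gamma$. By Eq. (5), $\Omega=\sqrt3\,\kappa|\Delta|/\mu^2$.

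Take $\beta=\chi\beta_0$ with $\beta_0=\Omega/A$. The cutoff $\chi(x)$ equals 1 for $\mu_-\le\mu\le\mu_+$ and falls linearly to zero over one unit of $x$ at each end. On its support $x\ge10$. Since $|d\ln\beta_0/d\ln\Omega|\le1$, we have $|\beta_0'|\le2\beta_0/x\le\beta_0/5$, where the prime denotes $d/dx$.

The first two terms in the bracket of Eq. (13) add up to $\beta_0^2[(2\chi-\chi^2)A+3\chi^2]$, which is non-negative. For these terms we use $\gamma\,dt\ge|dx|$. For the last term we use $\dot\beta^2dt/\gamma\le\beta'^2|dx|$. Thus

$$J\ge\int\beta_0^2\left[(2\chi-\chi^2)A+3\chi^2-\frac43\left(|\chi'|+\frac\chi5\right)^2\right]dx .$$

On each ramp, $\beta_0^2$ varies by at most a factor $1.1^4<1.5$, and $A\ge16$. In units of the minimum of $\beta_0^2$ on that ramp, the positive terms contribute at least $\frac23\cdot16>10$. The negative term contributes at most $\frac43\cdot1.2^2\cdot1.5<3$. The ramps can therefore be dropped.

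Where $\chi=1$, the bracket exceeds $A$. Hence

$$J\ge\int_{\mu_-}^{\mu_+}\frac{\Omega^2}{A}\,\frac{d\mu}{m_0}=\frac{3}{4m_0}\int_{\mu_-}^{\mu_+}\frac{\Delta^2\,d\mu}{\Delta^2+\mu^4}=\frac{s(\Delta)}{m_*}. \tag{14}$$

Equations (9), (13) and (14) prove Eq. (7). $\square$

## 4 Limiting cases

Three simple cases show what Eq. (7) contains and how much it loses.

### 4.1 Three Majorana or Dirac neutrinos

For $n=0$ we have $C=1$. For three Dirac neutrinos, $C_{jk}$ connects only states of equal mass. In both cases $S=0$, as it must be, since Eq. (4) then produces no sterile states.

Pseudo-Dirac pairs with tiny splittings also give a negligible $S$, and they do cancel $\langle m\rangle$. They have $\varepsilon\simeq\frac12$. Some condition on either $\varepsilon$ or the new splittings is therefore unavoidable.

### 4.2 One weakly mixed state

Take $n=1$, a small mixing angle $\theta$, and $\mu_-\ll m_4\ll\mu_+$, with $m_4\gg m_{\max}$. Then $S\simeq\theta^2m_4$.

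Consider the extreme medium allowed by (a) and (b), with $\Gamma=\gamma P$, $V=-(\kappa-1)\gamma P$, $\kappa\gg1$ and $|\dot\mu|=m_0\gamma$. The familiar two-state production rate [10] is $\gamma\theta^2/(1+2p\|V\|/m_4^2)^2$. Its time integral is

$$\frac{\theta^2}{m_0}\int_0^\infty\frac{d\mu}{\left[1+\mu^2/(\sqrt3\,m_4^2)\right]^2}=\frac{3^{1/4}\pi}{4}\,\frac{\theta^2m_4}{m_0}\simeq1.24\,\frac{S}{m_*}.$$

Under conditions (a)–(c), the exponent in Eq. (7) thus cannot be improved by more than about 25%.

### 4.3 Many degenerate states

Suppose that $n$ degenerate states mix with $\nu_e$ only. A rotation among them decouples all but one, so at most one additional species is filled. Adding single-state abundances $1-e^{-S_j/m_*}$, with $S_j$ the share of state $j$ in $S$, would give up to $n$ species and is not a valid lower bound. In Eq. (7) the sum stands in the exponent, which is correct for any pattern of degeneracies.

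## 5 Combination of data

We assume the standard radiation-dominated history between a temperature $T_0\le100$ MeV and $T_1=3$ MeV, with negligible lepton asymmetries and no new interactions. We neglect the back-reaction of the sterile states on the expansion. At the limit in Table 1 they carry less than 3% of the energy.

The largest potential is that of $\nu_e$ [16, 13],

$$\|V\|=\frac{7\sqrt2\,\pi^2}{45}\,G_F\,pT^4\left(\frac1{M_Z^2}+\frac2{M_W^2}\right)<81\,G_F^2\,pT^4,$$

and $V\le0$. The collision rates are $\Gamma_\alpha=c_\alpha G_F^2pT^4$, with $c_\alpha$ between about 0.95 and 2.7 at these temperatures [17, 13]. We use only $0.9\le c_\alpha\le9$. Condition (a) then holds with $\gamma=0.9\,G_F^2pT^4$ and $\kappa=100$, so that

$$\mu=17.66\,G_F\,pT^2=0.206\ \mathrm{meV}\times\frac{pT^2}{\mathrm{MeV}^3}.$$

Let $g_0$ be an upper bound on the effective numbers of degrees of freedom below $T_0$, taken from Ref. [18]. The expansion rate obeys $\mathcal H\le1.66\sqrt{g_0}\,T^2/M_{\rm Pl}$. The temperature falls no faster than $p$, so $f\ge f_0=f(t_0)$ and $|\dot\mu|\le3\mathcal H\mu$. Condition (b) therefore holds with

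$$m_0=0.686\sqrt{g_0}\ \mathrm{meV},\qquad m_*=0.824\sqrt{g_0}\ \mathrm{meV}.$$

At $T_0$ the active neutrinos are in equilibrium, which supplies the rest of (c).

We keep only modes with $1\le p(t_0)/T_0\le10$. They carry more than 96.7% of the energy of a Fermi–Dirac distribution. For all of them $\mu(t_1)<56$ meV, so we may take $\mu_-=60$ meV, with $\mu_+$ as in Table 2.

Entropy release dilutes the sterile energy, relative to one active species, by a factor no smaller than $(10.7/g_0)^{4/3}$. The active states are still in equilibrium at $T_1$. Later oscillations only redistribute the energy among neutrinos, and later collisions can only add to it. Equation (7) therefore gives

$$\Delta N_{\rm eff}\ge\delta\left(1-e^{-S/m_*}\right),\qquad\delta=0.967\,(10.7/g_0)^{4/3}. \tag{15}$$

| $M$ | $T_0$ | $g_0$ | $m_*$ | $\mu_+$ | $\delta$ | $\xi$ | $b$ |
|---|---|---|---|---|---|---|---|
| 10 eV | 40 MeV | 14 | 3.09 meV | 13 eV | 0.67 | 0.86 | 0.92 meV |
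| 100 eV | 100 MeV | 18 | 3.50 meV | 200 eV | 0.48 | 0.96 | 1.38 meV |

*Table 2: Constants for two mass ranges, rounded so as to weaken the bounds. The quantities $\xi$ and $b$ are defined below, and $b$ is evaluated at $\Delta N_{\rm eff}=0.151$.*

We now turn this into a bound on the last term of Eq. (1). Extended over all $\mu>0$, the integral in Eq. (6) gives exactly $s(d^2)=d$. Subtracting the two tails, we find for $0\le d\le M$

$$s(d^2)\ge d-\frac{2\sqrt2}{\pi}\left(\mu_-+\frac{d^4}{3\mu_+^3}\right)\ge\xi\,(d-d_0), \tag{16}$$

where $\xi=1-\frac{2\sqrt2}{3\pi}(M/\mu_+)^3$ and $d_0=63$ meV.

For $j\ge4$, define $d_j=\sqrt{(m_j^2-m_{\max}^2)_+}$, where $y_+=\max(y,0)$. Every splitting between $\nu_j$ and $\nu_{1,2,3}$ is at least $d_j^2$ in modulus. The function $s$ is non-negative and increases with $|\Delta|$. Keeping only the pairs $i\le3<j$ in $S$, and using Eqs. (3), (15) and (16), we obtain

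$$\sum_{j\ge4}|U_{ej}|^2(d_j-d_0)_+\le(1+2\varepsilon)\,b,\qquad b=\frac{m_*}{\xi}\ln\frac{1}{1-\Delta N_{\rm eff}/\delta}. \tag{17}$$

If every new state has $d_j^2\ge0.1\ \mathrm{eV}^2$, this already fixes $\varepsilon$ without laboratory input:

$$\varepsilon\le\frac{b}{316\ \mathrm{meV}-d_0-2b}<0.006 . \tag{18}$$

In general, put $m_c=\sqrt{m_{\max}^2+d_0^2}$. The function $d\mapsto\sqrt{m_{\max}^2+d^2}$ is increasing with slope at most 1, so $m_j\le m_c+(d_j-d_0)_+$. Inserting Eq. (17) into Eq. (1) gives, for all $n$ and all phases,

$$\boxed{\;\big|\langle m\rangle-(1-\varepsilon)\langle m\rangle_3\big|\le\varepsilon\,m_c+(1+2\varepsilon)\,b .\;} \tag{19}$$

The right-hand side does not contain $n$. It replaces the laboratory bound $\varepsilon M$, which is 2 eV for $\varepsilon=0.02$ and $M=100$ eV. For the same parameters and hierarchical $\nu_{1,2,3}$, Eq. (19) gives about 3 meV.

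### 5.1 Inverted ordering

We use $|\langle m\rangle_3|\ge u_1m_1-u_2m_2-u_3m_3$. From Eq. (2), $u_1-u_2\ge0.3312$ and $m_1\ge48.62$ meV. The differences $m_2-m_1$ and $m_c-m_1$ decrease as $m_1$ grows. Hence $u_2(m_2-m_1)\le0.27$ meV and $m_c-m_1\le31.5$ meV.

With $\eta=0.3312\,(1-\varepsilon)-\varepsilon$, Eq. (19) becomes

$$|\langle m\rangle|\ge\eta\, m_1-0.0241\,m_3-(0.27+31.5\,\varepsilon)\ \mathrm{meV}-(1+2\varepsilon)b .$$

For $\eta>u\ge0$, the identity

$$(\eta m_1-um_3)^2=(\eta^2-u^2)(m_1^2-m_3^2)+(um_1-\eta m_3)^2$$

allows us to eliminate the unknown $m_3$. Taking $u=0.0241$, we find for every value of the lightest mass

$$|\langle m\rangle|\ge\left[48.62\sqrt{\eta^2-0.0241^2}-0.27-31.5\,\varepsilon\right]\mathrm{meV}-(1+2\varepsilon)\,b . \tag{20}$$

Table 3 gives the resulting values.

| New states, any number | $M=10$ eV | $M=100$ eV |
|---|---|---|
| All with $m_j^2-m_{\max}^2\ge0.1\ \mathrm{eV}^2$ | 14.2 | 13.8 |
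| Any spectrum, $\varepsilon\le0.02$ | 12.9 | 12.4 |
| Any spectrum, $\varepsilon\le0.04$ | 10.9 | 10.4 |

*Table 3: Lower bounds on $|\langle m\rangle|$ in meV for the inverted ordering. Each input is set to its least favourable limit, and no joint confidence level is implied.*

For three neutrinos, $\varepsilon=b=0$, Eq. (20) gives 15.7 meV. This is slightly below the value in Ref. [5], as expected when all parameters are moved to their limits at once.

Every entry in Table 3 exceeds 10 meV, and the margin can be quantified. For $\varepsilon\le0.02$, the bound falls to 10 meV only when $b\ge3.7$ meV. That requires $\Delta N_{\rm eff}\ge0.43$ for $M=10$ eV, or $\Delta N_{\rm eff}\ge0.30$ for $M=100$ eV. Alternatively, since $m_*\propto1/\gamma$, the collision rates would have to be smaller than assumed by more than a factor of two.

### 5.2 Absolute masses

For either ordering, insert $m\le m_1+(m^2-m_1^2)_+/2m_1$ into Eq. (19) for $m=m_2,m_3,m_c$. This gives

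$$k\,m_1-\frac{c}{2m_1}\le z,\qquad k=2|U_{e1}|^2-1,\qquad z=|\langle m\rangle|+(1+2\varepsilon)b, \tag{21}$$

where

$$c=u_2\Delta m_{21}^2+u_3(\Delta m_{31}^2)_++\varepsilon\,(m_c^2-m_1^2)\le(89+6570\,\varepsilon)\ \mathrm{meV}^2 .$$

For $k>0$ it follows that

$$m_1\le\frac{z+\sqrt{z^2+2kc}}{2k}. \tag{22}$$

For three degenerate neutrinos this reduces to the formula of Ref. [4].

For $\varepsilon\le0.02$ and $M=100$ eV we have $k\ge0.2809$. The limits $|\langle m\rangle|\le122$, $28$ and $10$ meV then give $m_1\le441$, $109$ and $49$ meV, respectively. The same formula with three neutrinos gives 398, 93 and 37 meV.

Equation (19) also limits any enhancement. With the same $\varepsilon$ and $M$, the normal ordering with $m_1=0$ has $|\langle m\rangle|\le7.2$ meV. Light sterile states therefore cannot make this spectrum imitate a signal in the inverted band.

## 6 Summary

We have proved a lower bound on sterile-neutrino production that holds for any number of states and any mass matrix. The inequality (7) is exact for the kinetic equation (4). Its numerical application relies on that equation and on the standard plasma described in Sect. 5. Under these assumptions, and with $RR^\dagger\le\frac12$, the conclusions of Ref. [4] extend as follows to any number of states below 100 eV.

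* **Inverted ordering.** A limit $|\langle m\rangle|\le10$ meV would exclude it for Majorana neutrinos, provided that all new states have $m_j^2-m_{\max}^2\ge0.1\ \mathrm{eV}^2$, or that $\varepsilon\le0.04$.
* **Normal ordering.** The sterile states shift $\langle m\rangle$ by at most the amount in Eq. (19). For $\varepsilon\le0.02$, a signal above 7.2 meV would require $m_1>0$.
* **Mass scale.** Equation (22) bounds $m_1$ independently of the number of states and of all phases.

Several possibilities lie outside the result. Pseudo-Dirac neutrinos violate the conditions on $\varepsilon$ and on the splittings. Large lepton asymmetries, whether primordial or generated by the oscillations themselves [19], violate condition (a). New interactions or a reheating temperature below $T_0$ can also suppress the production.

Finally, we have not bounded the contribution of states above 100 eV. Such states have been constrained individually through their relic density [12, 13], and still heavier ones can cancel the amplitude [20]. A bound for an arbitrary number of keV states would require a mass-weighted version of Eq. (7), which remains open.
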